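# Every graph has a cyclic pivot Gray code for its spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spanning trees of every connected graph can be listed cyclically so that consecutive trees differ by exchanging two edges with a common end vertex. This answers a question of Cameron, Grubb and Sawada. The result holds for multigraphs, and the first exchange can be prescribed. By duality, the spanning trees of every connected plane graph can be listed so that the exchanged edges always lie on a common face.

## 1. Introduction

Graphs are finite and may have parallel edges. Loops lie in no spanning tree and are discarded. Two spanning trees $T$ and $T'=T-d+d'$ differ by a *pivot about* $u$ if the distinct edges $d,d'$ are both incident with $u$. The *pivot graph* $\Pi(G)$ has the spanning trees of $G$ as nodes, two being adjacent if they differ by a pivot. A *pivot Gray code* is a Hamilton path of $\Pi(G)$.

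> **Problem** (Cameron, Grubb and Sawada [3]; stated in this form in [1, 2]). Does every connected graph have a pivot Gray code?

**Previous results.** If arbitrary edge exchanges are allowed, every exchange lies on a Hamilton cycle whenever there are at least three trees. This was proved by Cummins [4]; see also [5, 9]. Pivot Gray codes were known for special classes:

- fans and wheels (Cameron, Grubb and Sawada [3]);
- outerplane triangulations (Behrooznia and Mütze [1]);
- complete graphs (Liu, Wong, Lam and Im [7]);
- split graphs and proper interval graphs, as a consequence of the arborescence codes of Liu and Wong [6].

Bonamy, Hoffmann, Legrand-Duchesne and Rote [2] solved the directed analogue for tournaments, and they list the problem above as open.

For plane graphs, Merino, Mütze and Williams [8] introduced *face exchanges*, in which the two edges lie on a common face, and gave such a code for fans. Behrooznia and Mütze [1] asked whether every plane graph has a code in which each step is a pivot or a face exchange. They proved this for outerplane graphs.

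**New results.**

**Theorem 1.** *Let $G$ be a connected graph with at least three spanning trees. Then $\Pi(G)$ is Hamiltonian, and every edge of $\Pi(G)$ lies on a Hamilton cycle.*

Graphs with one or two spanning trees are trivial, so this settles the problem. It also answers the question of Behrooznia and Mütze, and either type of exchange suffices on its own.

**Corollary 2.** *Every connected plane graph with at least three spanning trees has a cyclic Gray code using only pivots, and one using only face exchanges.*

**Method.** One ingredient, switching at a leaf, comes from the host–skeleton–routing construction of Liu and Wong [6]. They fix the parent, or *host*, of a vertex $x$. This removes $x$ from the problem and turns routes through $x$ into parallel edges, which are listed by reflection. They change the host only at a tree in which $x$ is a leaf, and they use parity counts to make each sublist end at such a tree.

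We take a root vertex as the host, and we show that no steering is needed. At a suitable tree in which $x$ is a leaf, all moves but one can be made equally well with another host (Lemma 6). Any Hamilton cycle passes through this tree and uses two moves there, so it always offers a place to change the host.

Splicing cycles obtained by deletion and contraction is classical [4, 5, 9]. Contraction of root arcs and the zigzag through parallel arcs also appear in [2].

## 2. Preliminaries

The vertices and edges of auxiliary graphs such as $\Pi(G)$ are called *nodes* and *links*. A link is *good* if it lies on a Hamilton cycle. A Hamiltonian graph is *edge-Hamiltonian* if all its links are good. We write $P_n$ for the path with $n$ nodes and $\square$ for the Cartesian product.

Suppose two disjoint cycles contain links $MN$ and $M'N'$, and $MM'$ and $NN'$ are also links. Replacing the first two links by the last two gives a single cycle. We call this *splicing*.

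For connected $G$, put $g(G)=|E(G)|-|V(G)|+1$. A *block* is a connected graph without a cut vertex. A block of $G$ is *cyclic* if it contains a cycle, where two parallel edges count as a cycle.

### Rooted graphs

A *rooted graph* is a connected graph $G$ with a vertex $r$ such that $G-r$ is simple. Edges at $r$ are *root edges*. Parents, ancestors and descendants in a spanning tree refer to $r$. Each vertex is its own ancestor and descendant.

Let $\Pi_r(G)$ be the spanning subgraph of $\Pi(G)$ formed by the pivots about vertices other than $r$. A *flip* of $v\ne r$ is a pivot about $v$ that removes the parent edge of $v$. An edge $vz$ outside the tree can serve as the new parent edge exactly when $z$ is not a descendant of $v$. In particular, flips exist whenever $g(G)\ge1$.

We prove the following statement by induction.

**Theorem 3.** *Let $(G,r)$ be a rooted block. If $g(G)\ge2$, then $\Pi_r(G)$ is Hamiltonian. If $g(G)\ge3$, then every flip is good in $\Pi_r(G)$.*

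Two exchanged edges lie on a common cycle. Hence $\Pi(G)$ is the Cartesian product of the graphs $\Pi(B)$ over the cyclic blocks $B$ of $G$. The same holds for $\Pi_r(G)$, except that a block containing $r$ contributes $\Pi_r(B)$. If $B$ is a cycle of length $n$ through $r$, then $\Pi_r(B)=P_n$.

### Grids and products

We use two facts about grids.

**(G1)** If $a$ is even and $b\ge2$, then $P_a\square P_b$ has a Hamilton cycle containing the whole first row $\{1\}\times P_b$. Traverse that row, snake through the other rows avoiding column 1, and return along column 1.

**(G2)** If $a,b\ge3$ are odd, then $P_a\square P_b$ minus a corner is Hamiltonian. Apply (G1) to rows $2,\dots,a$, and insert $(1,2),\dots,(1,b)$ in consecutive pairs.

Call a graph *edge-traceable* if it has a Hamilton path and every link lies on one.

**Lemma 4.**

(a) *Paths, Hamiltonian graphs, and products of edge-traceable graphs are edge-traceable.*

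(b) *If $X$ is Hamiltonian and $Y$ is edge-traceable with at least two nodes, then $X\square Y$ is edge-Hamiltonian.*

(c) *A product of at least three paths, each with at least two nodes and one of even order, is edge-Hamiltonian.*

*Proof.* (a) The claim is clear for paths and for links of a Hamilton cycle $x_1\dots x_n$. A chord $x_1x_i$ lies on the Hamilton path $x_2,\dots,x_i,x_1,x_n,\dots,x_{i+1}$. In a product, take a Hamilton path through the given link in its factor, and traverse its copies back and forth along a Hamilton path of the other factor.

(b) Let $\alpha$ be a link of $X\square Y$ and $C$ a Hamilton cycle of $X$. We may replace $Y$ by a Hamilton path of $Y$ without losing $\alpha$. Call the copies of $X$ *layers*, and take two consecutive layers whose union contains both ends of $\alpha$.

The projection of $\alpha$ to $X$ is a link or a node. Choose a Hamilton path $R$ of $X$ that contains this link or starts at this node. We obtain $R$ from $C$ by deleting a link or by the construction in (a). Thus $R$ contains a link $\beta$ of $C$ other than the projection of $\alpha$.

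The copies of $R$ in the two layers, joined at both ends, form a cycle through $\alpha$. Working outwards, splice in the copies of $C$ in the other layers, alternately at $\beta$ and at a second link of $C$.

(c) Combine (G1), (a) and (b). ∎

## 3. Parallel edges

**Lemma 5.** *Let $e,e'$ be parallel edges of $G$ such that $e$ is not a bridge of $G-e'$. Let $(X,X')$ be either $(\Pi(G),\Pi(G-e'))$ or $(\Pi_r(G),\Pi_r(G-e'))$.*

(a) *If $X'$ is Hamiltonian, then every link of $X$ whose two trees both meet $\{e,e'\}$ is good.*

(b) *If $X'$ is edge-Hamiltonian, then so is $X$.*

*Proof.* Let $D$ be the set of nodes of $X'$ that contain $e$. It is a proper subset of the nodes. We obtain $X$ by replacing each $A\in D$ by two copies $A^0=A$ and $A^1=A-e+e'$, joined by a link that we call a *rung*. A link $AB$ inside $D$ has the copies $A^0B^0$ and $A^1B^1$. A link $AB$ with $A\in D$ and $B\notin D$ has the copies $A^0B$ and $A^1B$. Links outside $D$ are unchanged.

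A Hamilton cycle $C$ of $X'$ meets $D$ in maximal subpaths, called *runs*. Replace each run $A_1,\dots,A_k$ by a path through all its copies, from a copy of $A_1$ to a copy of $A_k$. This gives a Hamilton cycle of $X$. One such path is the zigzag
$$A_1^0,A_1^1,A_2^1,A_2^0,A_3^0,\dots.$$
The superscripts can be interchanged in each run independently. Hence all rungs and all copies of links of $C$ are good. This proves (b).

For (a), it remains to treat a chord $AB$ of $C$ with $A,B\in D$.

If $A$ and $B$ lie in different runs, choose the zigzags so that the oriented cycle traverses $A^0\to A^1$ and $B^0\to B^1$. Replacing these rungs by $A^0B^0$ and $A^1B^1$ gives a Hamilton cycle.

If $A=A_i$ and $B=A_j$ lie in the same run, with $i<j$, use
$$A_i^0,A_{i+1}^0,\dots,A_{j-1}^0,\ A_{j-1}^1,\dots,A_i^1,\ A_j^1,A_j^0,$$
extended by zigzags at both ends. This path contains $A^1B^1$, and interchanging superscripts gives $A^0B^0$. ∎

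## 4. Changing the host

Let $e=rx$ be a root edge that is not a bridge and has no parallel edge. We root $G/e$ at the contracted vertex, again called $r$.

The spanning trees of $G$ are partitioned into the node sets of $\Pi_r(G-e)$ and $\Pi_r(G/e)$. Both graphs are subgraphs of $\Pi_r(G)$, because two edges that share a non-root vertex in $G/e$ also share it in $G$. This is the reason for forbidding pivots about the root. A flip between two trees containing $e$ is also a flip in $G/e$.

A spanning tree of a rooted graph is *chordless* if no edge outside the tree joins a non-root vertex to one of its descendants. Breadth-first search trees are chordless, since $G-r$ is simple.

Let $A$ be a spanning tree of $G-e$, and let $w$ be the parent of $x$ in $A$. Then $w\ne r$. Put
$$\varphi(A)=A-xw+e.$$
The *exceptional link* for $A$ is the flip at $\varphi(A)$ that makes $x$ the parent of $w$.

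**Lemma 6.** *Let $A$ be a chordless spanning tree of $G-e$, and let $M=\varphi(A)$. Let $MN$ be a link of $\Pi_r(G/e)$ other than the exceptional link. Then there is a flip $AB$ in $G-e$ such that $MA$ and $NB$ are links of $\Pi_r(G)$.*

*Proof.* Write $N=M-d+d'$, where $d$ and $d'=uz$ are incident with a vertex $u\notin\{r,x\}$.

The tree $M$ is chordless in $G$. Indeed, passing from $A$ to $M$ creates no new ancestor–descendant pair, and neither of $x,w$ is an ancestor of the other in $M$.

If $d$ joined $u$ to a child, then $d'$ would join $u$ to a descendant, which is impossible. So $d$ is the parent edge of $u$ in $M$. As $u\ne x$, it is also the parent edge of $u$ in $A$.

If $d'=xw$, then $u=w$ and $MN$ is exceptional. Hence $d'\notin A$. Since $A$ is chordless, $z$ is not a descendant of $u$ in $A$. Thus $B=A-d+d'$ is obtained from $A$ by a flip. Finally, $B=N-e+xw$, so $MA$ and $NB$ are both pivots about $x$. ∎

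## 5. Theta graphs

A block with $g=2$ is a *theta graph*: two *poles* $u,v$ joined by three internally disjoint paths.

**Lemma 7.**

(a) *If $\Theta$ is a simple theta graph, then $\Pi(\Theta)$ is edge-Hamiltonian.*

(b) *If $(\Theta,r)$ is a rooted theta graph, then $\Pi_r(\Theta)$ is Hamiltonian. Moreover, for each root edge $f$ there is a chordless tree $A_f$ whose only root edge is $f$, such that all links of $\Pi_r(\Theta)$ at $A_f$ are good.*

*Proof.* Let the paths be $I,J,K$, of lengths $a,b,c$, with edges numbered from $u$. A spanning tree omits two edges on different paths.

Write $(i,j)$ for the tree omitting edge $i$ of $J$ and edge $j$ of $K$. These trees form a grid $P_b\square P_c$, the *box*.

The trees omitting edge $k$ of $I$ form *ring $k$*. In it, $s_i^k$ omits edge $i$ of $J$ and $t_j^k$ omits edge $j$ of $K$. We drop the superscript when it is clear. The ring has the cyclic order
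$$s_b,\dots,s_1,t_1,\dots,t_c,$$
where $s_1t_1$ is a pivot about $u$ and $t_cs_b$ is a pivot about $v$.

Corresponding nodes of consecutive rings differ by a pivot about an inner vertex of $I$. There are also the pivots
$$s_i^1\sim(i,1),\quad t_j^1\sim(1,j)\qquad\text{about }u,$$
$$s_i^a\sim(i,c),\quad t_j^a\sim(b,j)\qquad\text{about }v.$$

**Part 1: the root is a pole**, say $r=v$. Regard each ring as a path from $s_b$ to $t_c$. The rings then form a grid $P_a\square P_{b+c}$.

Suppose $a,b,c$ are all odd. Snaking gives a Hamilton path of this grid from $s_b^1$ to $t_c^1$, and a Hamilton path of the box from $(1,c)$ to $(b,1)$. Together they form a Hamilton cycle.

Otherwise, name the paths so that $a$ is even. By (G1), the grid of rings has a Hamilton cycle containing the path in ring 1. We insert the box as follows.

- For $i=b,b-2,\dots$ with $i\ge2$, insert $(i,1),\dots,(i,c),(i-1,c),\dots,(i-1,1)$ between $s_i^1$ and $s_{i-1}^1$.
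- If row 1 remains, then for $j=c,c-2,\dots$ with $j\ge2$, insert $(1,j),(1,j-1)$ between $t_j^1$ and $t_{j-1}^1$.
- If $(1,1)$ remains, insert it between $s_1^1$ and $t_1^1$.

Let $A_f$ be the tree omitting the two root edges other than $f$. It is chordless. It has degree two in $\Pi_r(\Theta)$, so both its links are good.

**Part 2: there is no root, or the root is not a pole.** Then $\Theta$ is simple. In the rooted case, let $r$ lie between edges $k$ and $k+1$ of $I$. Of the links listed above, only those between rings $k$ and $k+1$ are lost. Assume $b\ge c$, so that $b\ge2$.

We claim that every link $\alpha$ of a ring is good. First we construct a cycle on the box and rings 1 and $a$.

*Case $c=1$.* Then $a\ge2$. Take the cycle
$$s_b^1,\dots,s_1^1,t_1^1,(1,1),\dots,(b,1)$$
and splice in ring $a$ at $s_1s_2$. Alternatively, take
$$s_1^a,\dots,s_b^a,t_1^a,(b,1),\dots,(1,1)$$
and splice in ring 1 at $s_1s_2$. No link of these two rings is omitted by both alternatives.

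*Case $c\ge2$ and $bc$ even.* Take a Hamilton cycle of the box. It contains both links at every corner. Splice in ring 1 at $s_1s_2$ or at $t_1t_2$. If $a\ge2$, splice in ring $a$ at $s_{b-1}s_b$ or at $t_{c-1}t_c$.

*Case $b,c\ge3$ odd.* By (G2), take a Hamilton cycle of the box minus $(1,1)$, or of the box minus $(b,c)$. It contains both links at $(b,1)$ and both links at $(1,c)$. Splice in ring 1 at $s_{b-1}s_b$ or at $t_{c-1}t_c$. If $a\ge2$, splice in ring $a$ at $s_1s_2$ or at $t_1t_2$. Insert the missing corner into $s_1^1t_1^1$ or $s_b^at_c^a$, respectively.

In each case, the alternatives allow us to keep $\alpha$ if it belongs to ring 1 or ring $a$. Each of these rings keeps at least two of its links.

Now splice in the other rings one at a time, moving from the ends of $I$ inwards, and towards $r$ if there is a root. At each step the preceding ring has at least two links on the cycle. We use one that is neither $\alpha$ nor the copy of $\alpha$ in that ring. The new ring keeps $b+c-1\ge2$ links. This proves the claim.

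The two trees of any link of $\Pi(\Theta)$ omit a common edge. If we give the name $I$ to the path containing that edge, the link is a ring link. This proves (a).

For (b), by symmetry let $f$ be edge $k+1$ of $I$, and put $A_f=s_1^k$. This tree omits the other root edge and the first edge of $J$. Since $b\ge2$, the ends of the latter edge lie in different branches below $v$. So $A_f$ is chordless.

There are three links at $A_f$. Two are ring links and hence good. The third leads to $s_1^{k-1}$ if $k>1$, and to $(1,1)$ if $k=1$.

If $k>1$, keep the link $s_1s_2$ of ring $k-1$ until ring $k$ is added, and splice there. If $k=1$, choose the alternative that splices in ring 1 at $s_1s_2$ or, in the last case, the one that inserts $(1,1)$. The resulting Hamilton cycle contains the third link. ∎

**Lemma 8.** *Let $B$ be a simple cyclic block for which Theorem 3 holds with every choice of root. Then $\Pi(B)$ is edge-Hamiltonian.*

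*Proof.* If $g(B)=1$, then $\Pi(B)$ is a cycle. If $g(B)=2$, use Lemma 7(a). Let $g(B)\ge3$. A pivot about $u$ that removes the edge $uz$ is a flip for the root $z$. It is therefore good in $\Pi_z(B)$, and hence in $\Pi(B)$. ∎

## 6. Proof of Theorem 3

We use induction on the number of edges. Lemma 7 covers $g(G)=2$. So let $g=g(G)\ge3$, and let $\alpha=TT'$ be a flip of a vertex $v$. Let $p$ and $p'$ be the parents of $v$ in $T$ and $T'$. We must show that $\alpha$ is good.

Suppose there are parallel edges $e,e'$ such that both $T$ and $T'$ meet $\{e,e'\}$. Then $G-e'$ is a block with $g(G-e')\ge2$, and $\alpha$ is good by induction and Lemma 5(a).

Assume from now on that there is no such pair. Then $p\ne p'$, the graph $G$ has at least three vertices, and no edge of $T\cap T'$ has a parallel edge.

### Step 1. Choosing an edge and a tree

*There are a root edge $e=rx\in T\cap T'$ and a chordless spanning tree $A$ of $G-e$ such that*

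$$\varphi(A)\notin\{T,T'\},\quad\text{or}\quad \alpha\text{ is the exceptional link for }A. \tag{$*$}$$

The paths from $r$ to $p$ and to $p'$ lie in $T\cap T'$. Consider all choices of the following three objects:

- the vertex $x$ following $r$ on one of these paths;
- a chordless spanning tree $S$ of the connected graph $G-x$;
- a neighbour $w\ne r$ of $x$ such that no proper ancestor of $w$ in $S$, other than $r$, is adjacent to $x$.

For every such $x$ there is an $S$, and for every $S$ there is a $w$. Put $e=rx$ and $A=S+xw$. Then $A$ is chordless in $G-e$, and $x$ is a leaf of $\varphi(A)=S+e$. Suppose that no choice satisfies $(*)$.

By symmetry assume $p\ne r$, and take $x$ on the path to $p$. Since $x$ has a child in $T$, we must have $S+e=T'$ for every $S$. Thus $x$ is a leaf of $T'$, which forces $x=p$. Moreover, $T'-p$ is the only chordless spanning tree of $G-p$.

The choice $w=v$ would make $\alpha$ exceptional, so it is not permitted. Hence $v$ has a proper ancestor other than $r$ in $T'$, and so $p'\ne r$. The same argument now shows that $p'$ is a child of $r$ and a leaf of $T$, and that $T-p'$ is the only chordless spanning tree of $G-p'$.

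Suppose $r$ has a neighbour $y\notin\{p,p'\}$. Take a shortest path from $y$ to $\{p,p'\}$ in the connected graph $G-r$. By symmetry, it ends at $p'$. Then $rp'$ lies on a cycle of $G-p$. A breadth-first search tree of $G-p-rp'$ is chordless in $G-p$ and differs from $T'-p$. This is a contradiction.

So $p$ and $p'$ are the only neighbours of $r$. Neither has a child in $T\cap T'$, so every vertex outside $\{r,p,p'\}$ is a descendant of $v$. Since $T-p'$ and $T'-p$ are chordless, neither $p$ nor $p'$ is adjacent to a proper descendant of $v$. As $v$ is not a cut vertex, it has no proper descendant. Therefore $G$ has four vertices and at most the five edges $rp,rp',pp',vp,vp'$. This contradicts $g\ge3$.

### Step 2. The trees avoiding $e$

*Keeping $e$ fixed, we can choose $A$ in Step 1 so that, in addition, every flip at $A$ is good in $\Pi_r(G-e)$.*

Since $G-r$ is connected, all root edges of $G-e$ lie in one block. By induction and Lemma 8, each factor of $\Pi_r(G-e)$ is a path or is Hamiltonian.

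If some cyclic block of $G-e$ avoids $r$, its factor is edge-Hamiltonian by Lemma 8. Then $\Pi_r(G-e)$ is edge-Hamiltonian by Lemma 4, and we keep $A$.

Otherwise $G-e$ has exactly one cyclic block $B$. It contains $r$, and $g(B)=g-1$. If $g(B)\ge3$, all flips are good by induction, and again we keep $A$.

If $g(B)=2$, extend the trees $A_f$ of Lemma 7(b) by the bridges of $G-e$. They remain chordless, and all their links are good. The root edges of $\varphi(A_f)$ are exactly $e$ and $f$.

If $r$ is a pole of $B$, this gives three distinct trees $\varphi(A_f)$. If $r$ is not a pole, it gives two distinct trees. They are not adjacent in $\Pi_r(G)$, because the two root edges of $B$ share only $r$. In either case some $\varphi(A_f)$ lies outside $\{T,T'\}$, and we take $A=A_f$.

### Step 3. The trees containing $e$

The graph $G/e$ has no loop, no bridge, and no cut vertex except possibly its root. Hence all its blocks are cyclic and contain the root. Also $g(G/e)=g\ge3$.

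Suppose its blocks are not all odd cycles. Then $\alpha$ is good in $\Pi_r(G/e)$:

- If there is only one block, use induction.
- If there are several blocks and one is not a cycle, use induction and Lemma 4(a), (b).
- If all blocks are cycles, there are $g$ of them and one is even. Use Lemma 4(c).

Let $Z$ be a Hamilton cycle of $\Pi_r(G/e)$ through $\alpha$. It has two links at $M=\varphi(A)$. By $(*)$, one of them, say $MN$, is neither $\alpha$ nor the exceptional link.

Lemma 6 gives a flip $AA'$ in $G-e$ such that $MA$ and $NA'$ are links. By Step 2, $AA'$ lies on a Hamilton cycle of $\Pi_r(G-e)$. Splicing this cycle with $Z$ gives a Hamilton cycle of $\Pi_r(G)$ through $\alpha$.

### Step 4. The remaining case

Suppose all blocks of $G/e$ are odd cycles. Since $G$ has no cut vertex, it consists of $e$ and $g$ internally disjoint $x$–$r$ paths of odd lengths $a_1,\dots,a_g\ge3$.

Encode a tree by $(c_1,\dots,c_g)$. Here $c_i$ is the position of the omitted edge of path $i$, counted from $x$, and $c_i=0$ if the whole path is present. The trees correspond to the vectors with at most one zero. Two such vectors that differ by one in a single coordinate are adjacent in $\Pi_r(G)$.

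The trees with $c_2,\dots,c_g\ge1$ span the grid
$$X_1=P_{a_1+1}\square P_{a_2}\square\cdots\square P_{a_g}.$$
This grid contains $\alpha$, which is a flip of an inner vertex of one of the paths. By Lemma 4(c), $X_1$ has a Hamilton cycle $Z$ through $\alpha$.

The other trees span a copy of
$$X_2=P_{a_1}\square\,\Pi_r(G'),$$
where $G'$ is the union of paths $2,\dots,g$.

Consider the two corners of $X_1$ obtained from $(a_1,\dots,a_g)$ by setting $c_2=1$ or by setting $c_3=1$. They are distinct and nonadjacent, so one of them is not an end of $\alpha$. By symmetry, let it be $M=(a_1,1,a_3,\dots,a_g)$.

Only one link of $X_1$ at $M$ changes $c_2$, so $Z$ has a link $MN$ that does not. Setting $c_2=0$ in $M$ and $N$ gives a link $M'N'$ of $X_2$. Both $MM'$ and $NN'$ are links of $\Pi_r(G)$.

The link $M'N'$ is good in $X_2$. For $g\ge4$, this follows from induction and Lemma 4(b), since $g(G')=g-2\ge2$. For $g=3$, the graph $X_2=P_{a_1}\square P_{a_2+a_3}$ is Hamiltonian by (G1). The node $M'$ is one of its corners, so every Hamilton cycle contains $M'N'$.

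Splicing at $MN$ and $M'N'$ completes the proof of Theorem 3. ∎

## 7. Proofs of the main results

*Proof of Theorem 1.* By Theorem 3 and Lemma 8, $\Pi(B)$ is edge-Hamiltonian for every simple cyclic block $B$. Adding parallel edges one at a time and using Lemma 5(b), we obtain the same for every block with at least three vertices. A block with two vertices and $m$ edges has pivot graph $K_m$.

Thus $\Pi(G)$ is a product of edge-Hamiltonian graphs and copies of $K_2$. If some factor is edge-Hamiltonian, then so is the product, by Lemma 4(a), (b). Otherwise $\Pi(G)$ is a hypercube of dimension at least two. It is then a 4-cycle or is covered by Lemma 4(c). ∎

*Proof of Corollary 2.* The pivot code is given by Theorem 1. The spanning trees of the dual graph $G^*$ correspond to the complements of the spanning trees of $G$. Two edges of $G^*$ share a vertex exactly when the corresponding edges of $G$ lie on a common face. Apply Theorem 1 to $G^*$. ∎

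**What remains open.** Our codes may use pivots that are not flips for a fixed root, so they do not settle Knuth's problem on arborescences of digraphs (see [2, 6]). We do not obtain codes for plane graphs in which every step is both a pivot and a face exchange [1]. The proof is constructive, but we do not give an implementation with polynomial time per tree and polynomial space, which is also asked for in [3].
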